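# The extended Weyl groups of type $D_N^{(1)}$ as full symmetry groups of higher-order $q$-Painlevé systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takenawa showed that the Kajiwara–Noumi–Yamada representation of $\widetilde W(A_1^{(1)}\times A_3^{(1)})$ extends to $\widetilde W(D_5^{(1)})$, the full group of Cremona isometries of a family of rational surfaces. We exhibit this family as the member $N=5$ of a sequence of families of smooth rational varieties of dimension $2\lceil N/2\rceil-4$, and we determine the full group for every $N\ge7$. It is $\widetilde W(D_N^{(1)})$ for odd $N$, and an explicit extension of $W(A_1^{(1)}\times D_N^{(1)})$ of index eight for even $N$. The group for $N=2n$ contains the representation of $W(A_1^{(1)}\times D_n^{(1)})$ on two geometric crystals of type $D_n^{(1)}$, whose visible symmetry is therefore doubled for every $n\ge4$. We also decompose the resulting time evolution and find its centralizer.

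## 1 Introduction

In Sakai's theory [Sa], a discrete Painlevé equation is an automorphism of a family of rational surfaces. The geometry both produces the symmetries of the equation and shows that there are no others. Takenawa [Ta] applied this to the birational representation of $\widetilde W(A_{m-1}^{(1)}\times A_{n-1}^{(1)})$ of Kajiwara, Noumi and Yamada (KNY) [KNY] with $(m,n)=(2,4)$. He found that the visible group is too small, and that the full group is $\widetilde W(D_5^{(1)})$.

Many higher-dimensional representations have been constructed since. Tsuda and Takenawa [TT] realized $W(D_N^{(1)})$ on rational varieties, and Masuda [Ma] derived higher-order $q$-Painlevé systems from this realization. Cluster algebras give further representations [OS, MOT], including enlargements of the visible symmetry in type $A$ [MS]. Closest to the present paper are the symmetric $q$-Garnier systems of Ormerod and Rains [OR], and Rains's general theory of isomorphisms between moduli spaces of difference equations [Ra]. These works construct symmetries. We know of no proof that, for systems of type $D$ in dimension greater than two, the symmetries so constructed are all there are.

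In this paper we prove both halves of Takenawa's theorem in every even dimension. For each $N\ge5$ we construct a family of varieties on which an explicit group $W_N$ acts by isomorphisms in codimension one. For $N=5$ it is Takenawa's family. The main results are the following.

1. For $N\ge7$ the group of Cremona isometries is exactly $W_N$ (Theorem 3.2). The intersection form used for surfaces is replaced by a Torelli theorem for the autonomous members of the family.
2. The type $D$ analogue of KNY's representation, built from the crystals of Kuniba, Okado, Takagi and Yamada (KOTY) [KOTY], extends from $W(A_1^{(1)}\times D_n^{(1)})$ to $W_{2n}\supset W(A_1^{(1)}\times D_{2n}^{(1)})$ (Theorem 3.3).

We claim no novelty for the gauge transformations of §3.3, which are of the kind studied in [OR, Ra]. The duality in the Appendix is an orthogonal version of those in [Ha, NY]. For even $N$, the finite part of our group agrees with the flavour symmetry $SO(4g+8)\times SU(2)$ predicted for five-dimensional $Sp(g)$ gauge theory with $2g+4$ flavours [BZ].

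The upper bound concerns symmetries that are valid for every $q$, including $q=1$. We do not treat the upper bound for $N=6$, and we do not identify our odd families with Masuda's systems.

## 2 Birational representation of $W(A_1^{(1)}\times D_n^{(1)})$

Let $n\ge4$. A point $x$ of KOTY's crystal has $2n-1$ coordinates and a level $\ell(x)$. Let $m(x,z)$ be their $2n\times2n$ matrix divided by $1-\ell(x)z$. We use the following facts from [KOTY, §§3–4]. The first two are read off from the explicit matrix given there.

**(K1)** The matrix $m(x,z)$ lies in $SO_{2n}$ for an antidiagonal form $S$. Its only finite pole is a simple pole at $1/\ell(x)$. For generic $x$, the image of the residue is spanned by a vector with no zero entry, and this line together with $\ell(x)$ determines $x$. The matrix $m(x,0)$ is lower triangular, and its first $n$ diagonal entries and $\ell(x)$ are independent.

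**(K2)** Let $J(z)$ act on the standard basis by $e_1\mapsto z^{-1}e_{2n}$, $e_{2n}\mapsto ze_1$, $e_n\leftrightarrow e_{n+1}$, fixing the other vectors. Then $-J(z)m(x,z)$ is regular at $\infty$, with upper unitriangular value. Conjugation by $J(z)$ preserves the group of orthogonal matrices with this last property.

**(K3)** For $0\le i\le n$ there are root subgroups $G_i$ and functions $\varepsilon_i,\phi_i$ of $(x,y)$ such that the crystal operator $(x',y')=e_i^c(x,y)$ satisfies
$$G_i\Big(\frac{c-1}{z^{\delta_{i0}}\varepsilon_i}\Big)\,m(x,z)m(y,z)\,G_i\Big(\frac{c^{-1}-1}{z^{\delta_{i0}}\phi_i}\Big)=m(x',z)m(y',z).$$
The ratio $\phi_i/\varepsilon_i$ is the $i$-th simple root evaluated on the diagonal of $m(x,0)m(y,0)$. The operator $e_i^c$ multiplies this diagonal by the $i$-th coroot at $c$.

**(K4)** The tropical $R$ map preserves $m(x,z)m(y,z)$ and exchanges the two levels.

As in type $A$, we introduce a step $q$ and a twist, here a diagonal matrix $\Theta\in SO_{2n}$. Put
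$$L(z)=\Theta\, m(x,z)m(y,z),\qquad z_1=1/\ell(x),\quad z_2=1/\ell(y).$$
This matrix has the following property.

**(L)** It lies in $SO_{2n}$, and its only poles on $\mathbb P^1$ are simple poles at $z_1,z_2$ with residues of rank one. The matrix $L(0)$ is lower triangular and $L(\infty)$ is upper triangular.

We consider $(L,z_1,z_2)$ up to diagonal conjugation and scaling of $z$. Its parameters are
$$u_i=L(0)_{ii},\quad u_{n+i}=1/L(\infty)_{ii}\quad(1\le i\le n),\qquad \beta=qz_1/z_2 .$$
Put $\alpha_0=q/(u_1u_2)$, $\alpha_i=u_i/u_{i+1}$ for $0<i<n$, and $\alpha_n=u_{n-1}u_n$. The generators are as follows.

- $s_i$ applies $e_i^{1/\alpha_i}$ to $(x,y)$. It acts on $u_1,\dots,u_n$ as the reflection in $\alpha_i$.
- $r_1$ applies the tropical $R$ map. It sends $\beta$ to $q^2/\beta$.
- $\pi$ replaces $L$ by $m(y,qz)\Theta m(x,z)$, with poles $(z_2/q,z_1)$. By (K2) this matrix satisfies (L), and
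$$(\beta,u_{n+1},u_{2n})\mapsto\big(q/\beta,\ 1/(qu_{n+1}),\ 1/u_{2n}\big).$$

Each generator has the form $L\mapsto\Gamma(qz)L(z)\Gamma(z)^{-1}$ with $\Gamma$ rational. For $s_i$, the value $c=1/\alpha_i$ is exactly the one for which the outer factors in (K3), after passing $\Theta$, take this form.

We put $r_0=\pi r_1\pi$ and take $\varphi=\pi\circ r_0$ as the time evolution. That these maps are well defined on equivalence classes is part of Theorem 3.3.

## 3 Space of initial conditions and Cremona isometries

### 3.1 Space of initial conditions

Fix $N\ge5$ and put $n=\lceil N/2\rceil$, $g=n-2$. The parameters are $t=(q;u_1,\dots,u_N;\kappa_1,\kappa_2)$ with $q,u_i\neq0$. Writing $U=u_1\cdots u_N$, we require
$$\kappa_1\kappa_2=qU\quad(N\text{ even}),\qquad \kappa_1=\kappa_2=0\quad(N\text{ odd}).$$
We identify $t$ with $(q;-u;\kappa)$. The parameters then form a torus $\mathbb T$. Its character lattice $Q$ is generated by $q$, the $u_iu_j^{\pm1}$ and, for even $N$, $\kappa_1$.

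Call $t$ *general* if the $u_i$, together with $\kappa_1$ for even $N$, are algebraically independent over $\mathbb Q(q)$. No condition is put on $q$.

A bar denotes the substitution $\mu\mapsto1/\mu$, and $\dagger$ denotes the adjugate of a $2\times2$ matrix. Put
$$w=\mu+\mu^{-1},\quad v=\mu+q\mu^{-1},\quad \rho=\mu^{-n}\prod_i(1-u_i\mu),\quad P(w)=\rho\bar\rho,\quad\tau=\kappa_1+\kappa_2 .$$
A function $G$ of $v$, regarded as a function of $\mu$, satisfies $G(q\mu)=\bar G(\mu)$.

**Definition.** A *system* is a pair $A\in\mathrm{Mat}_2(\mathbb C[\mu^{\pm1}])$, $G\in GL_2(\mathbb C(v))$ such that
$$\bar A=A^\dagger,\qquad \det A=P,\qquad A(\pm1)=\rho(\pm1)I,\tag{1}$$
and such that $\hat A=\lim_{\mu\to\infty}\mu^{-n}\bar GAG^{-1}$ exists. Its *degree* is $d=\deg_v\det G$. We identify $(A,G)$ with $(\bar HAH^{-1},KGH^{-1})$, where $H\in SL_2(\mathbb C[v])$ and $K\in GL_2(\mathbb C(v))$ is regular and invertible at $v=\infty$. Let $\mathfrak M_t$ be the set of classes of degree $1$ for which $\hat A$ has eigenvalues $\kappa_1,\kappa_2$.

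The identification of $u$ with $-u$ is realized by $(A,G)\mapsto((-1)^nA(-\mu),G(-\mu))$.

The matrix $G$ defines a vector bundle on the $v$-line. By the Birkhoff–Grothendieck theorem, a class in $\mathfrak M_t$ has a representative with
$$G=\mathrm{diag}(v^{(1+k)/2},v^{(1-k)/2}),\qquad k\ge1\text{ odd}.$$
We call $k$ the *type*. In this frame
$$A=\begin{pmatrix}f&(\mu-\mu^{-1})b(w)\\(\mu-\mu^{-1})c(w)&\bar f\end{pmatrix},\qquad f=\sum_{|i|\le n}f_i\mu^i,$$
where
$$\deg b\le g+1-k,\qquad\deg c\le g+1+k,\qquad q^kf_n+f_{-n}=q^{(k-1)/2}\tau.\tag{2}$$
The remaining matrices $H$ are lower triangular with $\deg_v H_{21}\le k$. They rescale $b$ and change $f$ by $(\mu-\mu^{-1})\,b$ times a polynomial in $v$ of degree at most $k$.

Let $\eta_0(w)$ be the linear polynomial with $\eta_0(\pm2)=\rho(\pm1)$. Write
$$f=\eta(w)+(\mu-\mu^{-1})a(w),\qquad \eta=\eta_0+(w^2-4)h(w).$$
Then $\deg h\le g$ and $\deg a\le g+1$, and the condition $\det A=P$ becomes
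$$a^2+bc=\Delta_h,\qquad \Delta_h=\frac{\eta^2-P}{w^2-4}=(w^2-4)h^2+2\eta_0h+\Delta_0.\tag{3}$$

**Proposition 3.1.** *Let $t$ be general. The classes of type $1$ in $\mathfrak M_t$ form a smooth irreducible rational variety $X_t$ of dimension $2g$. The other classes are covered by finitely many families of dimension at most $2g-2$.*

*Proof.* Suppose $b=0$, so that $f\bar f=P$. For odd $N$, exactly one of $f_{\pm n}$ is then nonzero, contradicting (2). For even $N$, $\kappa_1$ is then a monomial in $q,u$ up to sign, contradicting generality. Hence $b\ne0$ and $j=g+1-k\ge0$.

By (2), $(h,a)$ is a section of an affine plane bundle over the $w$-line. Near $\omega=1/w=0$, put $\xi_\pm=\omega^gh\pm\omega^{g+1}a$. The fibre coordinates there are
$$\xi_+\quad\text{and}\quad(q^k\xi_++\xi_--q^{(k-1)/2}\tau)/\omega .$$
The associated vector bundle $\mathcal V$ has degree $2g$ and contains $\mathcal O(g-1)\oplus\mathcal O(g)$. Thus $H^1(\mathcal V(-j))=0$ and $h^0(\mathcal V(-j))=2k$.

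The equation $a^2=\Delta_h$ defines an irreducible surface $S_t$ in the affine bundle. We check that it is smooth.

- Over finite $w\ne\pm2$ its equation is $\eta^2-(w^2-4)a^2=P$, and $P$ has simple zeros.
- Over $w=\pm2$ the derivative with respect to $h$ is nonzero.
- Near $\omega=0$ its equation is
$$\xi_+\xi_-=\omega^{2n}P+O(\omega^2).\tag{4}$$
For even $N$ the fibre consists of two disjoint reduced lines, because $\kappa_1\ne\kappa_2$. For odd $N$ it is the double line $\xi_+^2=0$, along which the derivative with respect to $\omega$ is nonzero.

Regard $b$ as a section of $\mathcal O(j)$, with zero scheme $Z$. By (3), $(h,a)|_Z$ is a section of $S_t$ over $Z$. Conversely, every such section extends to a global pair $(h,a)$, and $c$ is then determined by (3). The extensions form an affine space of dimension $2k$, on which the $(k+1)$-dimensional group of unipotent matrices $H$ acts freely by translations.

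Thus the classes of type $k$ are fibred, with fibres of dimension $k-1$, over the set of subschemes in $\mathrm{Hilb}^j(S_t)$ that embed in the $w$-line. This is the transverse Hilbert scheme of [AH]. It is open in $\mathrm{Hilb}^j(S_t)$, so it is smooth and irreducible of dimension $2j$ by [Fo]. The total dimension is $2g-(k-1)$, and for $k=1$ the fibres are points.

Finally, $S_t$ is a conic bundle with the rational section $f=\rho$. Hence it and its symmetric powers are rational. ∎

The same construction over a dense open subset of $\mathbb T$ gives an irreducible variety $X$ with fibres $X_t$.

### 3.2 The group of Cremona isometries

Let $W_0$ be the group generated by the permutations of the $u_i$, the exchange $\kappa_1\leftrightarrow\kappa_2$, and
$$(u_1,u_2,\kappa_j)\mapsto\big(1/u_1,\ 1/u_2,\ \kappa_j/(u_1u_2)\big).$$
It is $W(D_N)$ for odd $N$ and $W(D_N)\times W(A_1)$ for even $N$. Define also
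$$\iota:(q;u;\kappa)\mapsto(1/q;u;\kappa/q),\qquad T_{\lambda,l}:(q;u_i;\kappa_j)\mapsto(q;q^{\lambda_i}u_i;q^{l_j}\kappa_j).$$
Here $\lambda\in\mathbb Z^N\cup(\mathbb Z+\frac12)^N$. For even $N$, $l\in\mathbb Z^2$ satisfies $l_1+l_2=\sum\lambda_i$; for odd $N$ it is omitted. The $T_{\lambda,l}$ form the group $\Lambda$ of all automorphisms of $Q$ that fix $q$ and are trivial on $Q/\langle q\rangle$. Put
$$W_N=\Lambda\rtimes(W_0\times\langle\iota\rangle).$$

For odd $N$, $Q$ is the root lattice of type $D_N^{(1)}$, with null root $q$. Compose each element that inverts $q$ with the inversion of $\mathbb T$. Since $\mathrm{Aut}(D_N)=W(D_N)\times\{\pm1\}$, this identifies $W_N$ with $\widetilde W(D_N^{(1)})$, the extension by all diagram automorphisms.

For even $N$, the reflections in $q^mu_i^{\pm1}u_j^{\pm1}$ and $q^m\kappa_1/\kappa_2$ generate $W(D_N^{(1)}\times A_1^{(1)})$. Its translations have index $4$ in $\Lambda$, so it has index $8$ in $W_N$.

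A *pseudo-isomorphism* is an isomorphism between open subsets whose complements have codimension at least two.

**Definition.** An automorphism $\sigma$ of the torus $\mathbb T$ with $\sigma^*q=q^{\pm1}$ is a *Cremona isometry* if $X_t$ and $X_{\sigma t}$ are pseudo-isomorphic for every general $t$.

The condition on $q$ takes the place of preserving the canonical class. We do not assume that $\sigma$ preserves a quadratic form, or that the pseudo-isomorphisms respect any further structure.

**Theorem 3.2.**

(i) *For $N\ge5$, the action of $W_N$ on $\mathbb T$ lifts to a birational action on $X$, which restricts to pseudo-isomorphisms $X_t\dashrightarrow X_{\sigma t}$ for all general $t$.*

(ii) *For $N\ge7$, the group of Cremona isometries is $W_N$.*

**Theorem 3.3.** *Let $N=2n\ge8$. The phase space of §2 is birational to $X$, with the same $q,u_i$ and with $\kappa_1/\kappa_2=\beta$. The maps $s_i,r_1,\pi$ become the elements of $W_{2n}$ that have the same action on $q,u,\beta$. Hence they generate a faithful representation of $W(D_n^{(1)})\times\big(W(A_1^{(1)})\rtimes\langle\pi\rangle\big)$, which extends to $W_{2n}$.*

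Theorem 3.2(i) is proved in §3.3, and Theorem 3.3 in the Appendix. Theorem 3.2(ii) will follow from the next statement.

**Proposition 3.4 (Torelli theorem).** *Let $N\ge7$, and let $t,t'$ be general with $q=q'=1$. If $X_t$ and $X_{t'}$ are pseudo-isomorphic, then $t'\in W_0t$.*

For $q=1$ the polynomial $h$ depends only on the class of $A$, and its coefficient of $w^g$ is $\tau/2$. So $h$ defines a morphism $\chi:X_t\to\mathbb A^g$.

We regard $\Delta_h$ as a binary form of degree $2g+2$. As a polynomial in $w$ it has degree $2g+2$ for even $N$ and $2g+1$ for odd $N$. In both cases its leading coefficient is a nonzero constant independent of $h$. Let $C_h$ be the curve $a^2=\Delta_h$.

**Lemma 3.5.** *The regular functions on $X_t$ are the polynomials in the coefficients of $h$. For very general $h$, the fibre of $\chi$ is birational to $\mathrm{Jac}\,C_h$, and the finite roots of $\Delta_h$ are algebraically independent over $\mathbb Q$.*

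*Proof.* Given a generic $\Delta$ and a generic $\eta$ of the appropriate degrees, put $P=\eta^2-(w^2-4)\Delta$. After rescaling, $P=\rho\bar\rho$ for some $u$. By inverting $u_1$ and changing the sign of $\eta$ if necessary, we obtain $\eta(\pm2)=\rho(\pm1)$. So $(t,h)\mapsto\Delta_h$ is dominant up to scalars. This proves the last assertion.

For smooth $C_h$, the fibre of $\chi$ consists of the effective divisors of degree $g$ containing no fibre of $w$. These are the nonspecial divisors (cf. [Mu]). They form the complement in $\mathrm{Pic}^gC_h$ of a subset of codimension at least two. A regular function on $X_t$ is therefore constant on general fibres, and so is a rational function of $h$.

The map $\chi$ is surjective, since we may choose $g$ distinct roots of $b$ and a square root of $\Delta_h$ at each. Hence this rational function has no poles. ∎

**Lemma 3.6.** *For $g\ge2$, only finitely many $\Delta_h$ have a root of multiplicity greater than $g$.*

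*Proof.* Such a root $w_0$ is finite. It is not a zero of $P$, because at a zero of $P$ the polynomial $\eta^2-P$ vanishes to order at most one. Hence $h$ agrees to order $g+1$ at $w_0$ with a regular branch of $(\sqrt P-\eta_0)/(w^2-4)$.

The $g$-th derivative of this irrational algebraic function must then equal $g!\,\tau/2$ at $w_0$. This leaves finitely many points and branches, and each determines $h$. ∎

*Proof of Proposition 3.4.*

**Step 1: a Möbius transformation.** A pseudo-isomorphism preserves regular functions. By Lemma 3.5 it induces a polynomial isomorphism $h\mapsto h'$ and birational maps between general fibres. Hence $\mathrm{Jac}\,C_h\simeq\mathrm{Jac}\,C'_{h'}$.

Zarhin's theorem [Za] states that, in characteristic zero, the Jacobian of $a^2=\Delta(w)$ has endomorphism ring $\mathbb Z$ if $\deg\Delta\ge5$ and $\Delta$ has full symmetric Galois group. It applies for very general $h$. The principal polarization is then unique, and the classical Torelli theorem gives $C_h\simeq C'_{h'}$.

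Since $2g+2\ge6$ generic points have no Möbius symmetry, there is a unique $\gamma(h)\in PGL_2$ with
$$\Delta'_{h'}\propto\Delta_h\circ\gamma(h).$$

Fix a very general $h^0$, in particular with $\Delta_{h^0}(\pm2)\neq0$. Then choose a general polynomial $h^1$ of degree $g-1$, and consider the line $h(s)=h^0+sh^1$. Because $g\ge2$, we may assume that:

- the line avoids the finite sets of Lemma 3.6, both for $t$ and for $t'$;
- the roots of $h^1$ are simple, differ from $\gamma(h^0)(\infty)$, and are not roots of $(w^2-4)P\Delta_{h^0}$.

Write $\Delta,\Delta'$ for the two forms along this line. The transformation $\gamma$ exists and is unique for all but countably many $s$, so it is a rational function of $s$. Represent it by a matrix of coprime polynomials.

We use the following observation at each place of $\mathbb C(s)$, with uniformizer $\varpi$. Suppose the elementary divisors of $\gamma$ have ratio $\varpi^m$ with $m>0$. Then there is a non-archimedean disc $\mathcal D\subset\mathbb P^1$ of radius $|\varpi|^m$ such that two points have the same reduction after applying $\gamma^{-1}$ exactly when they both lie outside $\mathcal D$, or their distance is less than $|\varpi|^m$.

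**Step 2: $\det\gamma$ is constant.** Suppose it vanishes at a finite point $s_0$. At most $g$ roots of $\Delta$ lie in $\mathcal D$. So at least $g+2$ roots of $\Delta'$ coincide at $s_0$, contrary to the choice of the line.

**Step 3: $\gamma$ is constant.** Suppose that $\gamma$ has degree $e>0$. By Step 2, at $s=\infty$ we have $\varpi=1/s$ and $m=2e$. In particular $m$ is even.

By (3), the reductions of $\Delta$ and $\Delta'$ at $s=\infty$ are
$$(w^2-4)(h^1)^2\quad\text{and}\quad(w^2-4)(h'^1)^2,\tag{5}$$
where $h'^1\neq0$ is the leading coefficient of $h'(s)$ in $s$ and has degree at most $g-1$ in $w$. Each form has roots of odd multiplicity at $\pm2$ and a multiple root at $\infty$.

Two roots of $\Delta$ tend to $2$ and $-2$. The others form $g$ pairs, tending to the roots of $h^1$ and to $\infty$. The two roots in a pair near a root of $h^1$ solve $\eta=\sqrt P$ and $\eta=-\sqrt P$. The implicit function theorem shows that their distance is exactly $|\varpi|$. For even $N$ the same holds for the pair near $\infty$, using the coordinate $1/w$.

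The disc $\mathcal D$ contains at most two roots of $\Delta$, while the second form in (5) has at least three distinct roots. Therefore $\mathcal D$ contains a pair at distance exactly $|\varpi|^{2e}$. This pair gives the roots $\pm2$ of the second form, and all other roots give $\infty$. For even $N$ this is impossible, since $2e\neq1$.

For odd $N$ the pair must be the one near $\infty$. The point $\infty$ is a root of $\Delta'$, so $\gamma(\infty)$ is a root of $\Delta$ outside that pair. It is thus a rational function of $s$ that is bounded at $s=\infty$. It is also integral over $\mathbb C[s]$, because the leading coefficient of $\Delta$ is constant. So it is a constant, and hence a common root of $(w^2-4)h^1$ and $\Delta_{h^0}$. This was excluded.

**Step 4: the parameters.** We now have $\Delta'=c\,\Delta\circ\gamma(h^0)$. The factor $c$ is constant, since neither form vanishes identically at any finite $s$.

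By (5), $\gamma$ preserves $\{2,-2\}$ and sends $\infty$ to a multiple root of the first form. By the choice of $h^1$, that root is $\infty$. Hence $\gamma(w)=\pm w$. Replacing $u'$ by $-u'$ if necessary, we may take $\gamma(w)=w$. Then
$$(\eta'-\sqrt c\,\eta)(\eta'+\sqrt c\,\eta)=P'-cP\qquad\text{in }\mathbb C[s,w].$$
The right side is independent of $s$. If it were nonzero, both factors, and hence $\eta$, would be independent of $s$. So $P'=cP$ and $\eta'=\sqrt c\,\eta$ for one choice of the square root.

The first equality shows that $u'$ is obtained from $u$ by a permutation and some inversions. Each inversion changes the sign of $\rho(1)/\rho(-1)=\eta(2)/\eta(-2)$, so their number is even. After applying $W(D_N)$ we have $u'=u$. Evaluation at $w=2$ gives $\sqrt c=1$, and so $\tau'=\tau$. Therefore $t'\in W_0t$. ∎

*Proof of Theorem 3.2(ii).* Every element of $W_N$ is a Cremona isometry by part (i). Conversely, let $\sigma$ be a Cremona isometry and take a general $t$ with $q=1$. By Proposition 3.4, $\sigma t\in W_0t$.

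Distinct elements of $Q/\langle q\rangle$ take distinct values at $t$. Hence $\sigma$ acts on $Q/\langle q\rangle$ as an element of $W_0$. After composition with an element of $W_0\times\langle\iota\rangle$, it fixes $q$ and is trivial on $Q/\langle q\rangle$. It then lies in $\Lambda$. ∎

### 3.3 Realization of Cremona isometries

We use three operations on systems. Systems of any degree $d$ are allowed at intermediate steps; for even $N$ they satisfy $\det\hat A=q^dU$.

**(a) The finite part.** The permutations and $\kappa_1\leftrightarrow\kappa_2$ leave $(A,G)$ unchanged. Inversion of $u_1,u_2$ replaces $A$ by $A/(u_1u_2)$. The element $\iota$ replaces $(A,G)$ by $(\bar A,\bar G)$, and hence $\hat A$ by $q^{-d}\hat A^\dagger$.

**(b) Modification at infinity.** The matrix $\hat A$ is not scalar. For even $N$ this follows from generality. For odd $N$ it is a nonzero nilpotent matrix, because $\mu^{-2n}P$ has a simple zero at $\infty$.

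Choose the frame so that $\hat A$ is lower triangular with diagonal $(\kappa_1,\kappa_2)$, and replace $G$ by $\mathrm{diag}(v,1)G$. This sends $(d,\kappa_1,\kappa_2)$ to $(d+1,q\kappa_1,\kappa_2)$. It is invertible, since the invariant line with a given eigenvalue is unique. There is a similar operation for $\kappa_2$.

**(c) Exchange of factors.** For $\nu\in\{\pm1\}^N$ put $\rho_\nu=\mu^{-n}\prod(1-u_i\mu^{\nu_i})$. Then $\rho_\nu\bar\rho_\nu=P$ and $\rho_\nu(\pm1)=\rho(\pm1)$. The next lemma is an integral form of the factorization in [OR].

**Lemma 3.7.** *A matrix satisfying (1) can be written as $A=\bar B^\dagger B$ with $B\in\mathrm{Mat}_2(\mathbb C[\mu^{\pm1}])$ and $\det B=\rho_\nu$. The factor $B$ is unique up to left multiplication by $SL_2(\mathbb C[w])$.*

*Proof.* Let $O=\mathbb C[\mu^{\pm1}]$. The map $\theta(r)=\bar rA/\bar\rho_\nu$ is a semilinear involution on row vectors. The stable module $O^2\cap\theta O^2$ has colength one in $O^2$ at each zero of $\rho_\nu$, and agrees with $O^2$ elsewhere. By (1), $\theta$ acts trivially on its fibres at the fixed points $\mu=\pm1$. The module therefore descends to $\mathbb C[w]$ and has a $\theta$-invariant basis.

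Take this basis as the rows of $B$, so that $\bar BA=\bar\rho_\nu B$. Taking determinants shows that the unit $\det B/\rho_\nu$ is invariant under the bar. It is thus a constant, which we normalize to $1$. Conversely, the rows of any factor $B$ form such a basis. ∎

Choose $p$ with $p^2=q$, and put
$$A'(\mu)=p^nB(p\mu)B(p/\mu)^\dagger,\qquad u_i'=p^{\nu_i}u_i .$$
Then $A'$ satisfies (1) for $u'$. The identities $w(p/\mu)=v/p$ and $v(p\mu)=v(p/\mu)=pw$ show that $A\mapsto A'$ respects equivalence. Moreover, $p^{n/2}\mu^{-n}B(p/\mu)^\dagger$ is the factor of $A'$ for $-\nu$, so the same operation with $-\nu$ returns $A$.

To transport $G$, choose $F\in GL_2(\mathbb C(w))$ such that $\tilde B=FBG^{-1}$ is regular and invertible at $\mu=0$. Put $G'(\mu)=F(\mu/p)$. Both $1/v$ and $1/w$ are local coordinates at $\mu=0$, so the classes of $G$ and $G'$ determine each other. We have
$$\bar GAG^{-1}=\bar\rho_\nu(\mu)\,\tilde B(1/\mu)^{-1}\tilde B(\mu),\qquad \bar G'A'G'^{-1}=p^n\bar\rho_\nu(\mu/p)\,\tilde B(p\mu)\tilde B(p/\mu)^{-1}.$$
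Let $m$ be the number of negative $\nu_i$. The existence of $\hat A$ and that of $\hat A'$ are both equivalent to the existence of $\lim_{\mu\to\infty}\mu^m\tilde B$. In that case $\hat A'$ is conjugate to $q^{-m}\hat A$. The order of $\det\tilde B$ at $0$ gives $d'=d-n-m$.

Following (c) by modifications (b) and their inverses, we obtain a bijection $\mathfrak M_t\to\mathfrak M_{t'}$ with $t'=T_{\nu/2,l}t$, for any admissible $l$. These translations generate $\Lambda$.

To verify the group relations we need a uniqueness statement.

**Lemma 3.8.** *Let $t$ be general, with $q$ not a root of unity. Let $A,A'$ represent points of $X_t$, and suppose that*
$$A'=\psi(\mu)H(q\mu)AH(\mu)^{-1},\qquad\psi\in\mathbb C(\mu)^\times,\quad H\in GL_2(\mathbb C(\mu)).$$
*For odd $N$, suppose also that $H\in GL_2(\mathbb C(v))$. Then the two points coincide. For even $N$, no such relation holds if $A'$ has the parameters $(q;u;-\kappa)$ instead.*

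*Proof.* Scale $H$ so that its entries are coprime Laurent polynomials, or coprime polynomials in $v$ when $N$ is odd. If $\mu_0\in\mathbb C^\times$ is not a zero of $P$, then $\det H$ has the same order at $\mu_0$ and at $q\mu_0$. Each $q$-orbit is infinite and contains at most one zero of $P$. Hence $\det H$ is a constant times $\mu^e$, and $\psi^2q^e=1$. Take $G=\mathrm{diag}(v,1)$ for both systems.

Let $N$ be even, and let $\hat A'$ have eigenvalues $\pm\kappa$. Write $GHG^{-1}=\mu^j(H_\infty+o(1))$ at $\infty$, with $H_\infty\ne0$. Then
$$\hat A'H_\infty=\psi q^jH_\infty\hat A .$$
By generality, $\psi q^j=\pm1$ with the same sign. At $\mu=0$ the leading coefficients of the two systems have eigenvalues $\kappa/q$ and $\pm\kappa/q$, so the same argument gives the same exponent $j$.

After dividing $H$ by $\mu^j$, the matrix $GHG^{-1}$ is bounded at $0$ and $\infty$, and $\psi=\pm1$. Thus $H$ is lower triangular with constant diagonal, and $H_{21}=c_1\mu+c_0+c_{-1}\mu^{-1}$. Evaluation at $\mu=1$ gives $\psi H(q)=H(1)$. Hence $\psi=1$ and $c_{-1}=qc_1$. So the sign is $+$, and $H$ is an equivalence of systems.

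Let $N$ be odd. Then $H\in GL_2(\mathbb C[v])$, and evaluation at $\mu=1$ gives $\psi=1$. The matrices $G$ and $GH$ define two vertices at even distance in the Bruhat–Tits tree over $\mathbb C((1/\mu))$. The semilinear map defined by $A$ is an isometry of this tree.

Because $\hat A$ and $\hat A'$ are nilpotent and the normalized determinant has a simple zero, this isometry moves each of the two vertices by distance one, and its square fixes them. It therefore reverses an edge, and the ends of that edge are the only vertices moved by distance one. So our two vertices coincide. The degrees are equal, and hence the systems are equivalent. ∎

*Proof of Theorem 3.2(i).* Operations (b) and (c), and their inverses, consist of elementary modifications and descent of vector bundles. They can therefore be performed in algebraic families. Having type $1$ is an open condition in a family, and near such a point the normal form of §3.1 can be chosen algebraically.

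Each of our bijections $\mathfrak M_t\to\mathfrak M_{t'}$ thus restricts to an isomorphism between open subsets of $X_t$ and $X_{t'}$. The complements come from classes of higher type, so they have codimension at least two by Proposition 3.1. Letting $t$ vary gives birational maps of $X$.

It remains to check the relations. Write $A_1\sim A$ if $A_1=\psi\bar HAH^{-1}$ with $\psi\in\mathbb C(\mu)^\times$ and $H\in GL_2(\mathbb C(v))$. The group $W_0$ and operation (b) preserve $\sim$-classes.

If $A_1\sim A$ have factors $B_1,B$, then $B_1HB^{-1}$ is proportional to its image under the bar. It is therefore a scalar multiple of a matrix over $\mathbb C(w)$, which gives $A_1'\sim A'$. So (c) induces an involution on $\sim$-classes, independent of $\nu$. This involution commutes with $\iota$, which replaces $(B,p)$ by $(\bar B,1/p)$. Changing the sign of $p$ amounts to the identification $\mu\mapsto-\mu$.

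A word acting trivially on $\mathbb T$ contains $\iota$ an even number of times, and (c) an even number of times. Up to that identification, it therefore preserves $\sim$-classes. By Lemma 3.8 it acts trivially on $X$. ∎

### 3.4 Relation to the $q$-Painlevé VI equation

**Proposition 3.9.** *For $N=5$, $X_t$ is the complement of the anticanonical cycle in a Sakai surface of type $A_3^{(1)}$, and $\mathbb T$ is the torus of root variables.*

*Proof.* Here $X_t=S_t$. Define $\xi$ by
$$f=\rho\,\frac{1-\xi/\mu}{1-\xi\mu}.$$
Since $f\bar f=\rho\bar\rho$, the function $\xi$ is invariant under the bar, and $(w,\xi)$ are birational coordinates. Over $w\ne\infty$ they identify $S_t$ with $\mathbb A^1\times\mathbb P^1$ blown up at the five points $(u_i+1/u_i,u_i)$, with the proper transform of $C:\xi^2-w\xi+1=0$ removed.

Along the double line over $w=\infty$, equation (4) shows that $\mu^{-1}$ vanishes to order two, while $\mu^{-3}f$ and $\mu^{-3}\bar f$ vanish to order one. Consequently $\xi-\mu^{-1}$, a local equation of $C$, vanishes to order three, and $\mu^3(\xi-\mu^{-1})^2=qU$ on this line.

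The line is therefore obtained by three corner blow-ups at $(w,\xi)=(\infty,0)$, with weights $(1,1),(1,2),(2,3)$, followed by a blow-up of the point $qU$ on the last curve. The boundary is now a cycle with self-intersections $(-1,-3,-2,-2,-3)$, beginning with the fibre $w=\infty$ and ending with $C$. Contracting the first component leaves a cycle $D$ of four $(-2)$-curves.

Let $E_i$ be the first five exceptional classes and $H_w$ the fibre class. The roots $E_i-E_j$ and $H_w-E_i-E_j$ have root variables $u_i/u_j$ and $1/(u_iu_j)$.

The class $D$ meets the last exceptional curve once, so its root variable is $q^{\pm1}$ times a function of $u$. For $q=1$, the curves $C_h$ form a pencil disjoint from $D$. They meet the last exceptional curve once, so their class is $D$. The root variable of $D$ is then $1$ at $q=1$, and hence it equals $q^{\pm1}$. ∎

Such a surface is determined by its root variables [Lo, Sa]. So $N=5$ gives the family of [Ta], which carries the $q$-Painlevé VI equation and KNY's $(2,4)$ system, and $W_5$ is the group found there.

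## 4 The group of commutative elements

Let $N=2n\ge8$, and identify the maps of §2 with elements of $W_{2n}$ by Theorem 3.3. Then $r_0$ is $\kappa_1\leftrightarrow\kappa_2$, and $\varphi^2=T_{0,(1,-1)}$.

**Theorem 4.1.**

(i) *The group of Cremona isometries commuting with $\varphi^2$ is*
$$\Lambda\rtimes\big(W(D_{2n})\times\langle\iota r_0\rangle\big).$$
*It contains $\varphi^{2\mathbb Z}\times W(D_{2n}^{(1)})$ with index $8$.*

(ii) *The map $\varphi^2$ is a product of two conjugates of one elementary step $T_{\nu/2,(1,0)}$, where $\sum\nu_i=2$.*

*Proof.* Since $\Lambda$ is abelian, the centralizer of a translation is the semidirect product of $\Lambda$ with its stabilizer in $W_0\times\langle\iota\rangle$. The group $W(D_{2n})$ fixes $T_{0,(1,-1)}$, while $r_0$ and $\iota$ each invert it. Together with the index computed in §3.2, this proves (i).

For (ii), we have $\varphi^2=T_{\nu/2,(1,0)}\,T_{-\nu/2,(0,-1)}$. The element $(u,\kappa)\mapsto(1/u,\kappa/U)$ of $W(D_{2n})$ conjugates the first factor to the second. ∎

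**Remark.** The same description of centralizers applies to $N=5$. The group written as $\mathbb Z\times\widetilde W(A_3^{(1)})\times\widetilde W(A_1^{(1)})$ in [Ta, Theorem 4.1] should be read as a non-split extension. Indeed, it contains KNY's map, which is a square root of the generator of $\mathbb Z$.

## Appendix. Embedding the representation of §2 into $W_{2n}$

We prove Theorem 3.3.

**Step 1: the dual matrix.** Let $L$ satisfy (L) and have general parameters. Write
$$L(z)=D+Y(z-Z)^{-1}V,\qquad \check L(\mu)=Z+V(\mu-D)^{-1}Y,$$
where $Z=\mathrm{diag}(z_1,z_2)$, $D=L(\infty)$, $Y$ is $2n\times2$ and $V$ is $2\times2n$. Taking Schur complements gives
$$\det(z-Z)\det(\mu-L(z))=\det(\mu-D)\det(z-\check L(\mu)).\tag{6}$$

Let $*$ denote the adjoint for $S$, so that $Y^*=Y^{\mathsf T}S$ and $V^*=S^{-1}V^{\mathsf T}$. Put $Z'=Z-VD^{-1}Y$. The equality $L^{-1}=L^*$ reads
$$-D^{-1}Y(z-Z')^{-1}VD^{-1}=V^*(z-Z)^{-1}Y^* .$$
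Both sides are minimal realizations of the same rational matrix. By uniqueness of minimal realizations, there is a unique invertible $\Omega$ with
$$Z\Omega=\Omega Z',\qquad Y^*=\Omega VD^{-1},\qquad V^*\Omega=-D^{-1}Y.$$
Given the second equation, the first is equivalent to $Z\Omega-\Omega Z=-Y^*Y$. Transposition now shows that $-\Omega^{\mathsf T}$ satisfies the same three equations. Hence $\Omega$ is skew, and
$$\check L(1/\mu)=Z'-VD^{-1}(\mu-D^{-1})^{-1}D^{-1}Y=\Omega^{-1}\check L(\mu)^{\mathsf T}\Omega=\check L(\mu)^\dagger .$$
In particular $\check L(\pm1)=\lambda_\pm I$ for some scalars $\lambda_\pm$. Define
$$A=c\,\mu^{-n}\det(\mu-D)\,\check L(\mu)^\dagger,$$
with $c$ chosen so that $A(1)=\rho(1)I$. Then $\bar A=A^\dagger$, and (6) at $z=0$ gives $\det A=P$.

To find $A(-1)$, consider the Pfaffian of $S(1-L)(1+L)^{-1}$. By (6) it is a constant times $(z-\lambda_+)/(z-\lambda_-)$. At the triangular matrices $L(0)$ and $L(\infty)$ it equals a fixed constant times $\prod_{i\le n}(1-L_{ii})/(1+L_{ii})$. Comparing $z=0$ with $z=\infty$ determines $\lambda_+/\lambda_-$, and we obtain
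$$\frac{A(1)}{A(-1)}=(-1)^n\prod_{i=1}^{2n}\frac{1-u_i}{1+u_i}=\frac{\rho(1)}{\rho(-1)} .$$
Thus $(A,I)$ is a system of degree $0$, with eigenvalues $cz_1,cz_2$ at infinity. One modification (b) gives a point of $X$ with $\kappa_1/\kappa_2=\beta$.

**Step 2: birationality.** This point determines $A$ up to constant conjugation. It therefore determines $\check L$ up to conjugation and a scalar, and the scalar corresponds to scaling $z$.

By (6), $\det\check L$ has $2n$ poles, so the realization of $\check L$ is minimal. Hence $L$ is determined up to conjugation by a constant matrix $E$. Since $E$ preserves the two triangular forms and their distinct diagonal entries, it is diagonal.

The matrix $E^*E$ commutes with $L$. If $L$ is a generic product $\Theta m(x,z)m(y,z)$, then (K1) forces $E^*E$ to be scalar. So every matrix satisfying (L) with the same image as $L$ is equivalent to $L$.

By (K1) and (K2), a generic product determines $(x,y,\Theta)$. Products therefore depend on $5n-2$ parameters, and on at least $4n-3$ modulo equivalence. This is the dimension of $X$ at fixed $q$, namely $2g+(2n+1)$. Hence the map from classes of products to $X$ is generically injective and dominant, and so birational.

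**Step 3: gauge transformations.** Let $\mathcal A=\mathbb C\langle z^{\pm1},\mu^{\pm1}\rangle$ with $\mu z=qz\mu$. Let $\mathcal N(L)$ be the $\mathcal A$-module generated by the entries of two columns $\Phi,\Psi$, subject to
$$z\Phi=Z\Phi+V\Psi,\qquad \mu\Psi=Y\Phi+D\Psi .$$
Inverting the nonzero polynomials in $z$ gives the difference module $\mu\Psi=L(z)\Psi$. Inverting those in $\mu$ gives $z\Phi=\check L(\mu)\Phi$. Both Ore localizations are exact.

The second module is irreducible at a very general point of $X$. Indeed, reducibility means that $Ar$ is parallel to $r(q\mu)$ for some nonzero Laurent polynomial vector $r$. For each bound on the degree of $r$ this is a closed condition, and it fails when $q=1$ and $C_h$ is smooth.

Now let $L'=\Gamma(qz)L\Gamma(z)^{-1}$ also satisfy (L). Then $\mathcal N(L)$ and $\mathcal N(L')$ have the same localization in $z$. Let $\mathcal N_1,\mathcal N_2$ be their images in it.

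The kernel of $\mathcal N(L)\to\mathcal N_1$ and the quotient $\mathcal N_1/(\mathcal N_1\cap\mathcal N_2)$ are finitely generated and $\mathbb C[z]$-torsion. Each has a finite filtration whose quotients are generated by an eigenvector of $z$. After localization in $\mu$, these quotients have rank at most one. By irreducibility, both torsion modules then localize to zero.

The localization of $\mathcal N(L)$ in $\mu$ is therefore a subquotient of that of $\mathcal N(L')$. Both have rank two, so they are isomorphic. This means that $\check L'=H(\mu/q)\check LH(\mu)^{-1}$ for a rational matrix $H$. Replacing $\mu$ by $1/\mu$, we see that $A$ and $A'$ are related as in Lemma 3.8.

**Step 4: the generators.** The actions of $s_i,r_1,\pi$ on $q,u,\beta$ are those of elements $\sigma\in W_{2n}$. On $\kappa$, the elements $s_1,\dots,s_n$ act as in $W_0$, and
$$s_0:\kappa_j\mapsto\frac{q\kappa_j}{u_1u_2},\qquad r_1:(\kappa_1,\kappa_2)\mapsto\Big(q\kappa_2,\frac{\kappa_1}{q}\Big),\qquad \pi:(\kappa_1,\kappa_2)\mapsto\frac{(\kappa_2,\ \kappa_1/q)}{u_{n+1}u_{2n}} .$$
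Each such $\sigma$ fixes $q$ and shifts the $u_i$ by integral powers of $q$. By §3.3 it therefore preserves $\sim$-classes.

Let $L'$ be the image of a very general $L$ under the corresponding generator. Its matrix $A'$ has the parameters of $\sigma A$, up to a common sign of $\kappa_1,\kappa_2$. By Step 3 and Lemma 3.8, the sign is $+$ and $A'=\sigma A$ in $X$. By Step 2, $L'$ is again equivalent to a product.

Thus the generators are well defined and coincide with these elements of $W_{2n}$. Their relations and faithfulness can now be read off from their action on $q,u,\beta$. ∎
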